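# Surface exponents of isotropic Heisenberg systems: The ordinary transition to four loops in 2 + ε dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ordinary transition of semi-infinite $O(N)$ magnets is investigated by field-theoretic methods in $d=2+\varepsilon$ dimensions. The surface exponent $\eta_\parallel$, previously known to order $\varepsilon^2$, is obtained to order $\varepsilon^4$ for all $N>2$. For the Heisenberg model the result is

$$\eta_\parallel=3\varepsilon-4\varepsilon^2+\left(6+\tfrac{2}{3}\pi^2\right)\varepsilon^3-\left[9+4\zeta(3)\right]\varepsilon^4+O(\varepsilon^5).$$

The relation $\beta_1=2\beta$ holds through two loops and fails at three. Covariance reduces the problem to seven numbers. One of them requires the $1/M$ correction to the surface exponent of the $CP^{M-1}$ model, which is derived in closed form for general $d$. An interpolation to $d=3$ gives $\beta_1\simeq0.847$ for $N=3$. This estimate agrees with the best simulations, but it is not more precise than they are.

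## I. Introduction

At a critical point the influence of a free surface extends arbitrarily far into a magnet, and local quantities near the surface acquire their own universal exponents [1]. If the surface coupling $J_1$ is not strongly enhanced over the bulk coupling $J$, the surface orders only because the bulk does. This is the ordinary transition. For isotropic Heisenberg magnets in $d=3$, Krech [2] found ordinary behavior for $J_1/J\le1$ and coupling-dependent effective exponents for $J_1/J\ge2$. The latter regime is now attributed to a separate, extraordinary-log phase [3]. Only the ordinary transition is considered here.

The surface magnetization vanishes as $(T_c-T)^{\beta_1}$, and critical correlations along the surface decay as $r^{-(d-2+\eta_\parallel)}$. In terms of the bulk and surface scaling dimensions of the spin one has [1]

$$\Delta=\frac\beta\nu=\frac{d-2+\eta}{2},\qquad \hat\Delta=\frac{\beta_1}\nu=\frac{d-2+\eta_\parallel}{2}.\tag{1.1}$$

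Together with the bulk exponents, $\hat\Delta$ determines all other magnetic surface exponents. It also fixes the $p^{\eta_\parallel-1}$ singularity of the surface structure factor and the growth $z^{\hat\Delta-\Delta}$ of the magnetization profile.

For $N=3$ and $d=3$ the simulation of Ref. [2] gave $\hat\Delta=1.179(6)$. Later simulations gave $1.187(2)$ [4] and $1.194(3)$ [5], and the truncated conformal bootstrap gave $1.198(1)$ [6]. The published analytic series are short. They reach second order in $4-d$ [7], two loops in fixed dimension [8], and first order in $1/N$ [9]. Near two dimensions, Diehl and Nüsser [10] obtained $\eta_\parallel$ to order $\varepsilon^2$. Their interpolation was the theoretical estimate closest to the data of Ref. [2]. To our knowledge their series has not been extended, although the bulk exponents have long been known to four loops [11,12] and the bulk theory has recently been renormalized to five loops [13].

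In the following the third and fourth orders are derived. It is convenient to work with

$$X\equiv\hat\Delta-2\Delta=(\beta_1-2\beta)/\nu,\qquad \eta_\parallel=\varepsilon+2\eta+2X.\tag{1.2}$$

The idea of fixing loop coefficients by comparing different symmetric spaces and their large-$N$ limits comes from the bulk calculations of Hikami, Brézin, Bernreuther, and Wegner [11,12]. The treatment of the half space as a hyperbolic space follows Refs. [14,15]. Gauge fields on that space have been studied in Refs. [16,17].

## II. Model and expansion method

We consider the nonlinear sigma model

$$\mathcal H=\frac1{4\pi t}\int_{z>0}d^dx\;g_{ab}(\phi)\,\partial_\mu\phi^a\partial_\mu\phi^b\tag{2.1}$$

with a free surface at $z=0$. The field takes values in a compact irreducible symmetric space of dimension $m$. The unit sphere $S^{N-1}$ describes the $O(N)$ magnet. The scaling operators are functions $f(\phi)$ with $-\nabla^2f=Cf$. On the sphere $C=l(l+N-2)$, where $l=1$ is the spin and $l=2$ is the quadratic anisotropy.

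The derivation is perturbative and uses three standard premises:

1. In minimal subtraction the counterterms are covariant polynomials in the curvature, with coefficients that do not depend on the target space [18]. The surface introduces no new coupling [10].
2. The fixed point $t^*$ is conformally invariant.
3. The $1/N$ expansion and the $\varepsilon$ expansion agree order by order.

Let $\hat R$ be the curvature operator on two-forms, normalized to unity on the unit sphere, and define

$$r_j=\frac2m\,\mathrm{Tr}\,\hat R^{\,j}.\tag{2.2}$$

The Ricci tensor is then $r_1g_{ab}$, and the fixed point obeys $\varepsilon=r_1t^*+r_2t^{*2}+O(t^{*3})$ [18]. We also need the matrix $R(p)_{ab}=R_{acbd}\,p^cp^d$. Let $Q$ be the operator obtained from $\mathrm{tr}\,R(p)^2$ by replacing $p$ with symmetrized covariant derivatives.

The bulk and surface anomalous dimensions are differential operators acting on $f$. A $k$-loop term contains $j$ Riemann tensors and $2(k-j)$ symmetrized derivatives.

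Only connected contractions occur. To see this, take the product of $q$ copies of a target space. The renormalization factor of $f$ factorizes, so its simple pole, and hence the anomalous dimension, is additive. A contraction with $i$ connected components scales as $q^i$ when $p$ is the same in every copy. Additivity for all $q$ therefore leaves only $i=1$.

A Riemann tensor contracted with three or more factors $p$ vanishes. Through four loops the only connected term with more than two derivatives is thus $Q$.

A term with two derivatives is $C$ times a connected curvature scalar divided by $m$, because every invariant symmetric tensor is proportional to $g_{ab}$. At second order in the curvature these scalars give $r_1^2$ and $r_2$. At third order there are five of them [19]. Three contain the Ricci tensor and reduce to $r_1^3$ or $r_1r_2$, and the fourth gives $r_3$. The fifth is fixed by the identity $R^{abcd}\nabla^2R_{abcd}=0$, which yields

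$$R_{acbd}R_{cedf}R_{eafb}=m\,(r_1r_2-r_3).\tag{2.3}$$

At one loop the image charge doubles the propagator at the surface. The surface and bulk anomalous dimensions are therefore $Ct$ and $Ct/2$, and they cancel in $X$. Hence

$$\begin{aligned}X={}&C\left[a_1r_1t^2+(a_2r_1^2+a_3r_2)\,t^3+(b_1r_1^3+b_2r_1r_2+b_3r_3)\,t^4\right]\\&+b_4Q\,t^4+O(t^5)\end{aligned}\tag{2.4}$$

at $t=t^*$, where the seven coefficients are the same for all target spaces.

For spheres and projective spaces $\mathrm{tr}\,R(p)^2=\kappa|p|^4$. Commuting the derivatives gives

$$Q=\kappa\,C\left(C-\tfrac23r_1\right).\tag{2.5}$$

On $S^{N-1}$ one has $r_1=r_2=r_3=\kappa=n\equiv N-2$.

On $CP^{M-1}$ with the Fubini–Study metric, $m=2M-2$. The nonzero eigenvalues of $\hat R$ are $2M$ (once) and $2$ ($M^2-2M$ times). Those of $R(p)/|p|^2$ are $4$ (once) and $1$ ($2M-4$ times). Therefore

$$r_1=2M,\qquad r_2=8M,\qquad r_3=8M(M+2),\qquad \kappa=2M+12.\tag{2.6}$$

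Note that $r_3$ grows as $M^2$. The coefficient $b_3$, which enters the $O(N)$ model only at order $1/N^2$, is thus visible in the $CP^{M-1}$ model at order $1/M$.

## III. Limits of large $N$ and large rank

For $l=1$ the dimensions are known to order $1/N$ for all $2<d<4$ [9,14,15,20]:

$$2\Delta=\varepsilon+\frac\varepsilon N\,\frac{2-\varepsilon}{2+\varepsilon}\,E_b,\qquad \hat\Delta=\varepsilon+\frac\varepsilon N\,\frac{2-\varepsilon}{2+\varepsilon}\,E_s.\tag{3.1}$$

With the notation $\zeta_k=\zeta(k)$,

$$\begin{aligned}E_b&=\frac{\Gamma(1+\varepsilon)}{\Gamma(1+\frac\varepsilon2)^3\,\Gamma(1-\frac\varepsilon2)}=1-\tfrac14\zeta_3\varepsilon^3+\dots,\\ E_s&=\frac{\Gamma(1+2\varepsilon)}{\Gamma(1+\varepsilon)^2}=1+\zeta_2\varepsilon^2-2\zeta_3\varepsilon^3+\dots.\end{aligned}\tag{3.2}$$

At order $N^0$, Eq. (2.4) gives $a_1\varepsilon^2+a_2\varepsilon^3+b_1\varepsilon^4$, which must vanish. At order $1/N$ it then gives $a_3\varepsilon^3+(b_2+b_4/3)\varepsilon^4$. Comparison with Eq. (3.1) yields

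$$a_1=a_2=b_1=0,\qquad a_3=\zeta_2,\qquad b_2+\tfrac13b_4=-\zeta_2-\tfrac74\zeta_3.\tag{3.3}$$

The coefficient $b_4$ follows from the limit $l\to\infty$ at fixed $tl$, which is semiclassical [21]. The surface dimension is the lowest energy with charge $l$ on a hemisphere with a free boundary. In the classical solution the spin rotates uniformly on a great circle, and the energy is quadratic in $l$. The term $t^4l^4$ comes from the Gaussian fluctuations. It is ultraviolet finite and can be evaluated in $d=2$, where the hemisphere is an interval of length $\pi$.

On this interval the angular velocity is $\Omega=2tl$. The $n$ components normal to the great circle have frequencies $(k^2+\Omega^2)^{1/2}$. The quartic term of the zero point energy of the modes $k\ge1$ is

$$-\frac n{16}\,\zeta_3\,\Omega^4=-n\,\zeta_3\,t^4l^4.\tag{3.4}$$

For the bulk dimension the interval is replaced by a circle of length $2\pi$. Then $\Omega=tl$ and each mode occurs twice, which gives $-n\zeta_3t^4l^4/8$. Since $Q\to nl^4$, one finds

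$$b_4=-\tfrac34\zeta_3,\qquad b_2=-\zeta_2-\tfrac32\zeta_3.\tag{3.5}$$

Only $b_3$ remains to be determined.

## IV. Gauge field contribution

The $CP^{M-1}$ model is the $O(2M)$ model of $M$ complex fields $\varphi_i$ whose common phase is gauged. The operator $\varphi_1\bar\varphi_2$ has $C=4M$, and in the ungauged model it is an $l=2$ operator. By charge conjugation the gauge field does not mix with the constraint field. At order $1/M$ the dimensions in the two models therefore differ only by terms with one photon line, which we call $\Delta_A$ and $\hat\Delta_A$.

We insert the invariants of both models and $t^*\simeq\varepsilon/2M$ into Eq. (2.4) and subtract. This gives

$$M(\hat\Delta_A-2\Delta_A)=3a_3\varepsilon^3+(3b_2+2b_3)\varepsilon^4+O(\varepsilon^5).\tag{4.1}$$

The left side will now be calculated for general $d$.

**Propagators.** The half space is conformal to the hyperbolic space $H^d$ of unit radius. Let $\sigma$ be the geodesic distance, $s=\sinh\sigma$, $c=\cosh\sigma$, and $S_d=2\pi^{d/2}/\Gamma(d/2)$. At $M=\infty$ the propagator of $\varphi$ at the ordinary transition is [14,15]

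$$G=\frac{s^{-\varepsilon}}{\varepsilon S_d},\qquad(\nabla^2+\varepsilon)G=0\quad(\sigma>0).\tag{4.2}$$

All integrals are defined by analytic continuation in $d$. We write $F={}_2F_1$ and $\Gamma(a\pm y)=\Gamma(a+y)\Gamma(a-y)$, and we set

$$k_0=\frac{1+\varepsilon}2,\qquad h=\frac{3+\varepsilon}2,\qquad B=\frac{\varepsilon(1+\varepsilon)}{1-\varepsilon}.$$

An invariant vector kernel $T_{\mu\nu'}$ has a component $T_r(\sigma)$ along the geodesic and a component $T_\perp(\sigma)$ normal to it [22]. It is conserved if $T_\perp=cT_r+sT_r'/(d-1)$. For conserved $T$ and arbitrary $D$, one integration by parts gives

$$\int d^dx\;T\cdot D=2\pi S_d\int_0^\infty d\sigma\,s^{d+1}\,T_r\,P,\qquad P=\frac{D_r-(sD_\perp)'}{2\pi s^2}.\tag{4.3}$$

The function $P$ is gauge invariant. If $D$ is conserved, then $P=\mathcal LD_r/[2\pi(d-1)]$, where

$$\mathcal L=-\partial_\sigma^2-(d+1)\,\frac cs\,\partial_\sigma-2(d-1)\tag{4.4}$$

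is the Maxwell operator. Its regular eigenfunctions are the spherical functions of $H^{d+2}$,

$$\Phi=F\left(\tfrac h2+y,\tfrac h2-y;\tfrac d2+1;-s^2\right),\qquad y=\frac{i\lambda}2,\tag{4.5}$$

with eigenvalue $\ell=\lambda^2+(1-\varepsilon)^2/4$.

We define $\tilde f=S_{d+2}\int d\sigma\,s^{d+1}f\,\Phi$. Setting $T_r=\Phi$ in Eq. (4.3) and dividing by $d$ shows that $\tilde P$ is the eigenvalue of $D$ on transverse vector fields.

The transform of $c^{-2a}$ is $\pi^{d/2+1}\Gamma(\alpha\pm y)/[\Gamma(a)\Gamma(a+\frac12)]$ with $\alpha=a-h/2$ [23]. Gauss's summation formula then gives the pair

$$c^{-2a}F\left(a,a+\tfrac12;g;c^{-2}\right)\;\longmapsto\;\frac{\pi^{d/2+1}\,\Gamma(g)\,\Gamma(g-2\alpha)}{\Gamma(a)\,\Gamma(a+\frac12)}\,\frac{\Gamma(\alpha\pm y)}{\Gamma(g-\alpha\pm y)}.\tag{4.6}$$

For $g=a+\frac12$ the left side is $s^{-2a}$.

The polarization kernel is $\Pi_{\mu\nu'}=-2MG^2\nabla_\mu\nabla_{\nu'}\ln G$. It is conserved, with $\Pi_r=2M\varepsilon G^2/s^2$, and its eigenvalue is $\ell\,\tilde\Pi_r/[2\pi(d-1)]$. Inverting this with Eq. (4.6) gives the photon propagator

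$$\tilde P=\frac{\tilde K}\ell,\qquad \tilde K=e_0\,\frac{\Gamma(\frac{5+\varepsilon}4\pm y)}{\Gamma(\frac{1+3\varepsilon}4\pm y)},\qquad e_0=\frac{4\varepsilon\,\pi^{d/2}\,\Gamma(2+\varepsilon)}{M\,\Gamma(1+\frac\varepsilon2)^2\,\Gamma(1-\frac\varepsilon2)}.\tag{4.7}$$

For large $\lambda$ this becomes the flat space propagator $e_02^{\varepsilon-2}\lambda^{-\varepsilon}$. In the Landau gauge the vertex correction to $\varphi_1\bar\varphi_2$ contains no logarithm. The self-energies alone give

$$\Delta_A=-4\,\frac{d-1}d\,\frac{S_d}{(2\pi)^d}\,e_02^{\varepsilon-2}=-\frac{2\varepsilon(1+\varepsilon)^2}{M(2+\varepsilon)}\,E_b.\tag{4.8}$$

In $d=3$ this is the known value $-64/(3\pi^2M)$ [24].

At the surface we have $\hat\Delta_A=2\omega-V$. Here $\omega$ is the self-energy shift of one particle and $-V$ is the interaction energy of the two opposite charges.

The pole of $\tilde P$ at $\ell=0$ admits two boundary conditions, $P\sim s^{1-d}$ (Dirichlet) and $P\sim s^{-2}$ (Neumann). At a free surface the gauge field is integrated over, so the Neumann condition applies. We first evaluate the simpler Dirichlet quantities $\omega_D$ and $V_D$ for $3<d<4$ and continue them in $d$. The difference between the two conditions is added afterwards.

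**Self-energy.** A self-energy $\Sigma$ is accompanied by a shift of the constraint field which keeps $G(0)=0$. Let $\dot G$ be the derivative of the propagator with respect to the squared mass. Let $\Phi_0$ be the regular solution of Eq. (4.2) with $\Phi_0(0)=1$. The shift of the squared mass is then $-\int\Sigma\,\dot G/\dot G(0)$. The squared mass is related to the surface dimension $x$ by $x(x-d+1)$, whose derivative at $x=\varepsilon$ is $d-3$. Hence

$$(d-3)\,\omega=\int d^dx\;\Sigma\left[\Phi_0-\frac{\dot G}{\dot G(0)}\right].\tag{4.9}$$

For general $x$ the coincident propagator is $\Gamma(1-\frac d2)\Gamma(x)/[(4\pi)^{d/2}\Gamma(x-\varepsilon)]$. It follows that $(d-3)\dot G(0)=\Gamma(1-\frac d2)\Gamma(\varepsilon)/(4\pi)^{d/2}$.

Since $(\nabla^2+\varepsilon)\dot G=G$, the bracket in Eq. (4.9) equals $-Gu/\dot G(0)$. The function $u$ obeys $(s^{1-\varepsilon}u')'=s^{1-\varepsilon}$ and $u=O(\sigma^2)$, so that

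$$u=\sum_{k\ge1}\frac{(-1)^{k-1}}{2k(1-\varepsilon)}\,\frac{(1-k_0)_k}{(1-\frac\varepsilon2)_k}\,s^{2k}.\tag{4.10}$$

Varying the two-loop vacuum diagram shows that $\int\Sigma\,Gu$ is $1/2M$ times the contraction of the photon propagator with the variation of $\Pi$ under $G\to G+Gu$. The seagull term drops out because $Gu$ vanishes at $\sigma=0$. The variation is a mass derivative of a conserved kernel and is therefore conserved. Its radial component is $2MG^2W$ with $W=u''+2\varepsilon u/s^2$. Equation (4.3) gives

$$\omega=\frac{2\pi^{3/2}}{\Gamma(1-\frac\varepsilon2)\,\Gamma(k_0)}\int_0^\infty d\sigma\,s^{3-\varepsilon}\,WP.\tag{4.11}$$

The coefficient of $s^{2k-2}$ in $W$ is that of $s^{2k}$ in $u$ multiplied by $(1+\varepsilon)(k-\varepsilon)/(k-k_0)$. We write this series as a Mellin–Barnes integral and define $\mathcal M[f](k)=\int d\sigma\,s^{2k+1-\varepsilon}f$. Then

$$2\omega=\mathcal N\int\frac{dk}{2\pi i}\,\frac\pi{\sin\pi k}\,\frac{(k-\varepsilon)\,\Gamma(k-k_0)}{k\,\Gamma(k+1-\frac\varepsilon2)}\,\mathcal M[P],\qquad \mathcal N=\frac{4\sqrt\pi\,k_0\sin\pi k_0}{1-\varepsilon}.\tag{4.12}$$

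The poles at $k=1,2,\dots$ and the poles of $\mathcal M[P]$ that come from large $s$ lie to the right of the contour. All other poles lie to the left.

Equation (4.7) means $\mathcal LP=K$, where $K$ is given by Eq. (4.6) with $a=2+\frac\varepsilon2$ and $g=\frac32+\varepsilon$. By Pfaff's transformation,

$$K/c\;\propto\;s^{-5-\varepsilon}F\left(\tfrac{5+\varepsilon}2,\tfrac{\varepsilon-1}2;\tfrac32+\varepsilon;-s^{-2}\right).$$

The standard Mellin transform of $F$ yields

$$\begin{aligned}\mathcal M[K]&=(1-\varepsilon)(2+\varepsilon)\,\mu\,\frac{\Gamma(k+1-\frac\varepsilon2)\,\Gamma(k-2-\frac\varepsilon2)\,\Gamma(\frac32+\varepsilon-k)}{\Gamma(k)},\\ \mu&=-\frac{e_0\,\Gamma(1+\frac\varepsilon2)}{8\pi^{d/2+1}\,\Gamma(\frac\varepsilon2-1)\,\Gamma(k_0)}.\end{aligned}\tag{4.13}$$

The operator $\mathcal L$ is symmetric for the measure $s^{d+1}d\sigma$, and

$$\mathcal Ls^j=-j(j+d)\,s^{j-2}-(j+2)(j+d-1)\,s^j.$$

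For $Y(k)=(k-\varepsilon)\mathcal M[P]$ the equation $\mathcal LP=K$ therefore becomes

$$\mathcal M[K]=-2\left[(2k-\varepsilon)\,Y(k-1)+(2k-1-\varepsilon)\,Y(k)\right].\tag{4.14}$$

Substitution shows that it is solved by

$$Y(k)=\mu\,\frac{\Gamma(k+1-\frac\varepsilon2)\,\Gamma(k-1-\frac\varepsilon2)\,\Gamma(\frac32+\varepsilon-k)}{\Gamma(k)}.\tag{4.15}$$

We assign the pole of $\mathcal M[P]$ at $k=\varepsilon$ to large $s$. Then $P$ decays as $s^{1-d}$ and has no $s^{-2}$ term. It also has no $\sigma^{-d}$ term, which would signal an extra point source. It is thus the Dirichlet solution $P_D$.

The integrand of Eq. (4.12) is now

$$-\mu\,\Gamma(-k)\,\Gamma\left(\tfrac32+\varepsilon-k\right)\Gamma(k-k_0)\,\Gamma\left(k-1-\tfrac\varepsilon2\right).$$

If the pole at $k=0$ were on the right, Barnes's first lemma [25] would give zero, because its denominator would be $\Gamma(0)$. The integral therefore equals the residue at $k=0$. With the duplication formula,

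$$2\omega_D=\mathcal N\mu\,\Gamma(-k_0)\,\Gamma\left(-1-\tfrac\varepsilon2\right)\Gamma\left(\tfrac32+\varepsilon\right)=-\frac BM\,(1+2\varepsilon)\,\frac{2-\varepsilon}{2+\varepsilon}\,E_s.\tag{4.16}$$

**Interaction energy.** In the coordinates $\cosh^2\!\rho\,d\tau^2+d\rho^2+\sinh^2\!\rho\,d\Omega_{d-2}^2$, energies are surface dimensions. Each particle occupies the state $\cosh^{-\varepsilon}\!\rho$ and is a static source $J_\tau\propto\cosh^{-2\varepsilon}\!\rho$.

Static potentials $A_\tau(\rho)$ are transverse. On them the Maxwell operator is the Jacobi operator with weight $S_{d-1}\sinh^\varepsilon\!\rho/\cosh\rho$ and eigenvalue $\ell$. The Jacobi transform of a unit charge and the Plancherel density are [23]

$$\tilde J=\frac{\Gamma(\frac{1+3\varepsilon}4\pm y)}{\Gamma(\varepsilon)\,\Gamma(k_0)},\qquad \varrho=\frac{\Gamma(\frac{\varepsilon-1}4\pm y)\,\Gamma(\frac{3+\varepsilon}4\pm y)}{4\pi^h\,\Gamma(k_0)\,\Gamma(\pm2y)}.\tag{4.17}$$

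For $3<d<4$ one has $V_D=\int_0^\infty d\lambda\,\varrho\,\tilde J^2\tilde K/\ell$. Because $\Gamma(\frac{3+\varepsilon}4\pm y)/\ell=\frac14\Gamma(\frac{\varepsilon-1}4\pm y)$, this is Wilson's integral [25],

$$\int_0^\infty d\lambda\;\frac{\prod_{i=1}^4\Gamma(p_i\pm y)}{\Gamma(\pm2y)}=4\pi\,\frac{\prod_{i<j}\Gamma(p_i+p_j)}{\Gamma(p_1+p_2+p_3+p_4)},\tag{4.18}$$

with $p_1=p_2=\frac{\varepsilon-1}4$, $p_3=\frac{1+3\varepsilon}4$, and $p_4=\frac{5+\varepsilon}4$. The result is

$$V_D=-\frac BM\,(1+2\varepsilon)\,E_x,\qquad E_x=\frac{\Gamma(1+\frac\varepsilon2)^2\,E_s}{\Gamma(1-\frac\varepsilon2)\,\Gamma(1+\frac{3\varepsilon}2)}=1-\zeta_3\varepsilon^3+\dots.\tag{4.19}$$

**Neumann condition.** For the Neumann condition, $\omega$ and $V$ are separately infrared divergent. Let $\tilde K_0$ be the value of $\tilde K$ at $\ell=0$. We regulate the pole part of $\tilde P$ by a small photon mass,

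$$\frac{\tilde K_0}\ell\;\to\;\frac{\tilde K_0}{\lambda^2+\chi^2},\qquad \chi=1-k_0+\theta.\tag{4.20}$$

Then $P\sim s^{-2-\theta}$. For $\theta>0$ one can choose the gauge $D_r=0$ with $sD_\perp\to0$ at infinity, in which Eq. (4.3) has no surface term.

The limit $\theta\to0$ is the Neumann condition. Continuing $\chi\to-\chi$ before taking the limit gives the Dirichlet condition. An integral $\int_0^\infty d\lambda\,f(\lambda)/(\lambda^2+\chi^2)$ with even $f$ exceeds its continuation to $-\chi$ by $\pi f(i\chi)/\chi$. Up to terms that vanish as $\theta\to0$, we therefore have

$$V-V_D=\frac{\pi\tilde K_0}\chi\,\varrho\,\tilde J^2,\qquad P-P_D=\frac{\pi\tilde K_0}\chi\,\frac{\Gamma(\frac h2\pm y)\,\Gamma(\frac{h+1}2\pm y)}{4\pi^{d/2+2}\,\Gamma(\frac d2+1)\,\Gamma(\pm2y)}\,\Phi,\tag{4.21}$$

both evaluated at $y=\chi/2$. The fraction multiplying $\Phi$ is the Plancherel density of $H^{d+2}$.

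Expanding the first expression in $\theta$ gives

$$V-V_D=U\left[\frac1\theta+L+\psi(1)-\psi(\varepsilon)\right],\tag{4.22}$$

where $\psi=\Gamma'/\Gamma$ and

$$U=\frac{\tilde K_0}{2\pi^{k_0}\,\Gamma(2-k_0)}=\frac{2B\sin\pi\varepsilon}{\pi M},\qquad L=\psi(k_0)-\psi(2-k_0)+\frac1{1-\varepsilon}.\tag{4.23}$$

For the second expression, Euler's transformation gives $\Phi/c=F(\frac{3+\theta}2,1+\frac{\varepsilon-\theta}2;\frac d2+1;-s^2)$. Inserting its Mellin transform into Eq. (4.12), one obtains

$$\begin{aligned}2(\omega-\omega_D)&=\frac{\mathcal N\tilde K_0\,\Gamma(1+\frac\theta2)\,\Gamma(k_0-\frac\theta2)}{8\pi^{d/2+1}\,\Gamma(1+\chi)\,\Gamma(-\chi)}\;I,\\ I&=-\int\frac{dk}{2\pi i}\,\frac{\pi\,\Gamma(k-k_0)\,\Gamma(k_0+\frac\theta2-k)\,\Gamma(\varepsilon-\frac\theta2-k)}{k\sin(\pi k)\,\Gamma(\varepsilon-k)}.\end{aligned}\tag{4.24}$$

As $\theta\to0$ the contour is pinched at $k_0$. We move it to the left of $k_0$, which picks up one residue, and set $\theta=0$ in the remaining integral. The remaining integrand is

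$$\frac{\pi^2}{k(k-k_0)\,\sin(\pi k)\,\sin\pi(k-k_0)}.$$

Summing its residues at $k=1,2,\dots$ and $k=k_0,k_0+1,\dots$ gives the integral $-2\pi[\psi(k_0)-\psi(1)]/(k_0\sin\pi k_0)$. Altogether,

$$I=-\frac{2\pi}{k_0\sin\pi k_0}\left[\frac1\theta+\psi(k_0)-\tfrac12\psi(1)-\tfrac12\psi(k_0-1)\right],\tag{4.25}$$

and hence $2(\omega-\omega_D)=U(1/\theta+L)$.

The poles in $\theta$ cancel in $2\omega-V$, as they must for a neutral operator. Collecting Eqs. (4.16), (4.19), and (4.22), we arrive at

$$\hat\Delta_A=\frac BM\left\{(1+2\varepsilon)\left[E_x-\frac{2-\varepsilon}{2+\varepsilon}\,E_s\right]+\frac{2\sin\pi\varepsilon}\pi\,\big[\psi(\varepsilon)-\psi(1)\big]\right\}.\tag{4.26}$$

Its expansion is

$$M\hat\Delta_A=-\frac{4\varepsilon(1+\varepsilon)^2}{2+\varepsilon}+3\zeta_2\varepsilon^3+(5\zeta_2-\zeta_3)\varepsilon^4+O(\varepsilon^5).\tag{4.27}$$

Subtracting twice Eq. (4.8) leaves $3\zeta_2\varepsilon^3+(5\zeta_2-\frac32\zeta_3)\varepsilon^4$. Equations (4.1) and (3.5) then give the last coefficient,

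$$b_3=4\zeta_2+\tfrac32\zeta_3.\tag{4.28}$$

This calculation is overdetermined. Equation (4.1) requires that the orders $\varepsilon$ and $\varepsilon^2$ cancel and that the order $\varepsilon^3$ equals $3a_3=3\zeta_2$, with $a_3$ taken from the $O(N)$ model. All three conditions are met. Furthermore, the pole of $B$ at $d=3$ cancels in Eq. (4.26), because there $E_s=2$ and $E_x=2/3$.

The last term of Eq. (4.26) can also be checked in flat space for $d\to4$, where it tends to $\tilde K_0/2\pi^2$. There the image parts of the two transverse photon modes produce the potential $\pm\tilde K_0/(8\pi^2z^2)$ for the Neumann and Dirichlet conditions, respectively. This shifts the surface dimension of each of the two fields by $\pm\tilde K_0/8\pi^2$ and reproduces the difference.

## V. Surface scaling exponents

With all seven coefficients known, Eq. (2.4) reads

$$X=\zeta_2r_2C\,t^3+\left\{\left[\zeta_2(4r_3-r_1r_2)+\tfrac32\zeta_3(r_3-r_1r_2)\right]C-\tfrac34\zeta_3Q\right\}t^4+O(t^5).\tag{5.1}$$

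On the sphere, $t^*=\tilde\varepsilon-\tilde\varepsilon^2+\dots$ with $\tilde\varepsilon=\varepsilon/(N-2)$. For the operator of rank $l$ this gives

$$X=nC\,\tilde\varepsilon^3\left\{\zeta_2+\left[(1-n)\zeta_2+\left(\tfrac32-n-\tfrac34C\right)\zeta_3\right]\tilde\varepsilon\right\}+O(\varepsilon^5).\tag{5.2}$$

The case $l=2$ governs a quadratic surface anisotropy. For the spin itself, $C=N-1$. The bulk exponent is [12]

$$\eta=\tilde\varepsilon+(N-1)\left\{-\tilde\varepsilon^2+\tfrac N2\tilde\varepsilon^3-\tfrac14\left[N^2+2N-6+(N-3)(N+4)\zeta_3\right]\tilde\varepsilon^4\right\}+O(\varepsilon^5).\tag{5.3}$$

Equation (1.2) now yields the main result,

$$\boxed{\begin{aligned}\eta_\parallel={}&N\tilde\varepsilon-2(N-1)\,\tilde\varepsilon^2+(N-1)\left[N+2(N-2)\zeta_2\right]\tilde\varepsilon^3\\&-(N-1)\Big[\tfrac12(N^2+2N-6)+2(N-2)(N-3)\zeta_2\\&\qquad\qquad\quad+(N-1)(4N-11)\zeta_3\Big]\tilde\varepsilon^4+O(\varepsilon^5).\end{aligned}}\tag{5.4}$$

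The first two orders are those reached in Ref. [10]. The third follows from Ref. [9] once the structure (2.4) is known, and the fourth requires Sec. IV. For the Heisenberg model,

$$\begin{aligned}\eta_\parallel&=3\varepsilon-4\varepsilon^2+(6+4\zeta_2)\,\varepsilon^3-(9+4\zeta_3)\,\varepsilon^4+O(\varepsilon^5),\\ (\beta_1-2\beta)/\nu&=2\zeta_2\,\varepsilon^3-2\zeta_3\,\varepsilon^4+O(\varepsilon^5).\end{aligned}\tag{5.5}$$

These series cannot be evaluated directly at $\varepsilon=1$. The remainder of this section is an interpolation without a controlled error. It assumes that the exponents are smooth between $d=2$ and $d=4$, an assumption which has been questioned for finite $N$ [26].

Let $X_1(\varepsilon)/N$ be the leading large-$N$ form of $X$ from Eq. (3.1), so that $X_1(1)=\frac23-\frac8{3\pi^2}=0.3965$. We define $N_{\rm eff}=X_1/X$. This ratio is finite at both ends of the interval and is asymptotic to $N$ for large $N$. Equation (5.2) gives

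$$N_{\rm eff}=\frac{(N-2)^2}{N-1}-\frac{N-2}{N-1}\left(1+\frac{3\zeta_3}{4\zeta_2}\right)\varepsilon+O(\varepsilon^2).\tag{5.6}$$

Both terms require the new orders.

Near four dimensions, with $\bar\varepsilon=4-d$, one has $\eta=(N+2)\bar\varepsilon^2/[2(N+8)^2]$ and [7]

$$\eta_\parallel=2-\frac{N+2}{N+8}\,\bar\varepsilon-\frac{(N+2)(17N+76)}{2(N+8)^3}\,\bar\varepsilon^2.$$

These give

$$N_{\rm eff}=N+8-\frac{29N+172}{2(N+8)}\,\bar\varepsilon+O(\bar\varepsilon^2).\tag{5.7}$$

The cubic polynomial with these values and slopes gives $N_{\rm eff}=2.613$ for $N=3$ and $N_{\rm eff}=3.409$ for $N=4$ in $d=3$. With $\hat\Delta=1+\eta+X$ and the bulk values $\eta=0.03784$ and $0.03624$ [27], one obtains

$$\hat\Delta\simeq1.190\quad(N=3),\qquad \hat\Delta\simeq1.153\quad(N=4).\tag{5.8}$$

For $N=3$ and $\nu=0.7116$ this means $\beta_1\simeq0.847$ and $\eta_\parallel\simeq1.379$.

Dropping the slope at $d=2$ or the slope at $d=4$ changes the $N=3$ value of $\hat\Delta$ to $1.197$ or $1.183$, respectively. This spread is not an error bar. The choice of the interpolated function is not unique, and other choices are less stable. A comparison with earlier results is shown in Table I.

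**Table I.** Estimates of $\hat\Delta=\beta_1/\nu$ in $d=3$.

| Method | $N=3$ | $N=4$ |
|---|---|---|
| Second order in $4-d$ [7] | 1.153 | 1.125 |
| Two-loop interpolation [10] | 1.195(10) | |
| Truncated bootstrap [5,6] | 1.198(1) | 1.172 |
| Monte Carlo [2] | 1.179(6) | |
| Monte Carlo [4] | 1.187(2) | |
| Monte Carlo [5] | 1.194(3) | 1.158(3) |
| Eq. (5.8) | 1.190 | 1.153 |

## VI. Summary and outlook

The ordinary surface exponent of the $O(N)$ model has been obtained to order $\varepsilon^4$ near two dimensions, two orders beyond Ref. [10]. Through the scaling relations, Eq. (5.4) also determines the singularity of the surface structure factor and the exponent of the magnetization profile to this order. The surface dimension equals twice the bulk dimension through two loops. The first deviation is positive and proportional to $\zeta(2)$. Equation (5.2) extends the result to surface anisotropies of any rank.

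The advance lies in the exact expansion coefficients. The interpolated values for $d=3$ lie within $0.5\%$ of the simulations of Ref. [5] for $N=3$ and $N=4$, but they do not reduce the Monte Carlo error bars.

At five loops there are more curvature invariants than the limits used here can determine. Further progress will require a direct diagrammatic calculation or surface exponents at order $1/N^2$.

## References

[1] H. W. Diehl, in *Phase Transitions and Critical Phenomena*, Vol. 10, edited by C. Domb and J. L. Lebowitz (Academic, London, 1986).

[2] M. Krech, Phys. Rev. B **62**, 6360 (2000).

[3] M. A. Metlitski, SciPost Phys. **12**, 131 (2022); F. Parisen Toldin, Phys. Rev. Lett. **126**, 135701 (2021).

[4] Y. Deng, H. W. J. Blöte, and M. P. Nightingale, Phys. Rev. E **72**, 016128 (2005).

[5] F. Parisen Toldin, Phys. Rev. B **108**, L020404 (2023).

[6] F. Gliozzi, P. Liendo, M. Meineri, and A. Rago, JHEP **05** (2015) 036.

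[7] J. S. Reeve and A. J. Guttmann, Phys. Rev. Lett. **45**, 1581 (1980); H. W. Diehl and S. Dietrich, Z. Phys. B **42**, 65 (1981).

[8] H. W. Diehl and M. Shpot, Nucl. Phys. B **528**, 595 (1998).

[9] K. Ohno and Y. Okabe, Prog. Theor. Phys. **70**, 1226 (1983).

[10] H. W. Diehl and A. Nüsser, Phys. Rev. Lett. **56**, 2834 (1986).

[11] S. Hikami and E. Brézin, J. Phys. A **11**, 1141 (1978); S. Hikami, Phys. Lett. B **98**, 208 (1981); Nucl. Phys. B **215**, 555 (1983).

[12] W. Bernreuther and F. J. Wegner, Phys. Rev. Lett. **57**, 1383 (1986); F. Wegner, Nucl. Phys. B **316**, 663 (1989).

[13] *Five-loop renormalization of the two-dimensional nonlinear sigma model*, arXiv:2612.12675.

[14] D. M. McAvity and H. Osborn, Nucl. Phys. B **455**, 522 (1995).

[15] S. Giombi and H. Khanchandani, arXiv:2007.04955.

[16] Ankur, D. Carmi, and R. Moser, arXiv:2306.05551.

[17] F. De Cesare and S. Giombi, arXiv:2607.19464.

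[18] D. Friedan, Ann. Phys. (N.Y.) **163**, 318 (1985); L. Alvarez-Gaumé, D. Z. Freedman, and S. Mukhi, *ibid.* **134**, 85 (1981).

[19] S. A. Fulling, R. C. King, B. G. Wybourne, and C. J. Cummins, Class. Quantum Grav. **9**, 1151 (1992).

[20] S.-k. Ma, Phys. Rev. A **7**, 2172 (1973).

[21] G. Badel, G. Cuomo, A. Monin, and R. Rattazzi, JHEP **11** (2019) 110.

[22] B. Allen and T. Jacobson, Commun. Math. Phys. **103**, 669 (1986).

[23] T. H. Koornwinder, in *Special Functions: Group Theoretical Aspects and Applications* (Reidel, Dordrecht, 1984).

[24] R. K. Kaul and S. Sachdev, Phys. Rev. B **77**, 155105 (2008).

[25] G. E. Andrews, R. Askey, and R. Roy, *Special Functions* (Cambridge University Press, 1999), Secs. 2.4 and 3.6.

[26] F. De Cesare and S. Rychkov, arXiv:2505.21611.

[27] M. Hasenbusch, Phys. Rev. B **102**, 024406 (2020); **105**, 054428 (2022).
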